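\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}
\title{Proportional Response in CES Fisher Markets:\\ A Short Proof, With or Without Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A market equilibrium is a more convincing prediction when simple local updates reach it quickly.
Cheung, Cole and Tao proved that Damped Proportional Response does so in Fisher markets with any mix of CES utilities.
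The rate is linear if no utility is linear or Leontief, and the time-averaged rate is always $O(1/T)$.

We give a short, elementary proof of this theorem.
Freezing the prices in their potential function can only lower it, and freezing the allocation can only raise it.
These two instances of Gibbs' inequality yield one recurrence that covers both rates and every type of buyer.
The proof makes no use of the damping, so it also shows that undamped Proportional Response converges in markets that mix substitutes and complements.

\smallskip
\noindent\textbf{Keywords.} Fisher market, Proportional Response, CES utilities, Gibbs' inequality
\end{abstract}

\section{Introduction}

The participants in a market do not run a centralized algorithm.
If they are to arrive at an equilibrium, it has to be through adjustments that each can make from what she observes.
Proportional Response is one of the best understood processes of this kind.
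Buyers divide their budgets among the goods, each good is shared in proportion to the money placed on it, and the buyers then revise their spending.

Its convergence in Fisher markets was first established for substitutes~\cite{Zhang,BDX}.
Cheung, Cole and Tao~\cite{CCT} treated the whole range of CES utilities.
They found a potential function $\Phi$ that has the equilibria as saddle points.
Their main theorem \cite[Theorem~3.6]{CCT} bounds the saddle-point gap under a damped update, in which each buyer moves only halfway, on a logarithmic scale, to her response.

Their proof identifies the updates with mirror descent steps on $\Phi$.
It carries out a descent analysis for the substitutes buyers and an ascent analysis for the complements buyers.
Each half incurs an error from the movement of the other group, and the damping supplies the slack that absorbs the two errors.
Cobb-Douglas buyers do not perform mirror descent on $\Phi$, so the argument is then redone in an appendix, with a second potential for these buyers.

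Our proof starts from the observation that a substitutes buyer responds only to her \emph{allocation}, and a complements buyer only to the \emph{prices}.
Freezing the allocation in $\Phi$ gives an upper bound with one term per buyer, and a substitutes buyer's response minimizes her term.
Freezing the prices gives a lower bound of the same form, and a complements buyer's response maximizes her term.
The gap is a difference of two values of $\Phi$.
We apply the upper bound to the first value and the lower bound to the second, and the result telescopes.
Applying the bounds the other way round shows that the gap is nonnegative.

Thus we do not differentiate $\Phi$, establish its convexity, or verify that an update is a mirror descent step.
No errors pass between the two groups of buyers, and the Cobb-Douglas buyers need no separate analysis.
As there are no errors to absorb, the damping can be dropped, which improves the rate.
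The only facts we assume are Gibbs' inequality and the first-order conditions for a single buyer's demand.

\paragraph{Roadmap}
Section~\ref{sec:prelim} sets up the model, Section~\ref{sec:results} contains the statements, and Section~\ref{sec:related} discusses earlier work.
The two bounds on $\Phi$ are proved in Section~\ref{sec:freeze}, and the convergence results in Section~\ref{sec:analysis}.
Appendix~\ref{sec:misprints} documents three misprints in the original statement.

\section{Notation and Definitions}\label{sec:prelim}

\paragraph{KL Divergence}
For nonnegative vectors or matrices, let $\KL(\by\|\bz)=\sum_k y_k\log(y_k/z_k)$.
Logarithms are natural, and in all such sums we omit the terms with $y_k=0$.
We use this formula even if $\by$ and $\bz$ have different totals.
\emph{Gibbs' inequality}, which follows from $\log s\ge 1-1/s$, says that $\KL(\by\|\bz)\ge0$ whenever $\sum_k z_k\le\sum_k y_k$.

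\paragraph{Fisher Market}
There is one unit of each good $j$.
Buyer $i$ has a budget $e_i>0$ and a CES utility $(\sum_j a_{ij}x_{ij}^{\rho_i})^{1/\rho_i}$, with $-\infty\le\rho_i\le1$.
She is \emph{linear} if $\rho_i=1$.
The value $\rho_i=0$ stands for the \emph{Cobb-Douglas} utility $\prod_j x_{ij}^{a_{ij}}$ with $\sum_j a_{ij}=1$, and $\rho_i=-\infty$ for the \emph{Leontief} utility $\min_j x_{ij}/c_{ij}$.
Here $j$ ranges over the goods that she \emph{wants}, namely those with a positive coefficient.

A \emph{spending} is a nonnegative matrix $\bb$ with row sums $e_i$, in which buyers pay only for goods they want.
It induces prices $p_j(\bb)=\sum_i b_{ij}$ and an allocation $x_{ij}(\bb)=b_{ij}/p_j(\bb)$, where $0/0=0$.
We write $\bb_i$ for row $i$, and $\bb_{>0},\bb_{=0},\bb_{<0}$ for the rows with $\rho_i>0$, $\rho_i=0$, $\rho_i<0$.

In an \emph{equilibrium} $(\bp^*,\bx^*)$, each $\bx_i^*$ is a best affordable bundle at prices $\bp^*$, and $\sum_i x^*_{ij}\le1$, with equality if $p_j^*>0$.
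Fix any equilibrium.
Then $b^*_{ij}=p_j^*x^*_{ij}$ defines a spending, and $\bp(\bb^*)=\bp^*$.

\paragraph{Proportional Response}
A Leontief buyer keeps her coefficients $c_{ij}$ and has $\theta_i=1$. For the other buyers, let
\[
(c_{ij},\theta_i)=(a_{ij},\,\rho_i)\ \text{ if }\rho_i\ge0,
\qquad
(c_{ij},\theta_i)=\Big(a_{ij}^{1/(1-\rho_i)},\,\frac{\rho_i}{\rho_i-1}\Big)\ \text{ if }-\infty<\rho_i<0 .
\]
So $0\le\theta_i\le1$, and $\theta_i=1$ just for linear and Leontief buyers.
For $\rho_i\ne0$, put $w_i=1/\theta_i\ge1$.
Buyer $i$'s \emph{response} $\br_i$ to prices $\bp$ and an allocation $\bx$ is
\[
r_{ij}=c_{ij}\,x_{ij}^{\theta_i}\ \text{ if }\rho_i\ge0,
\qquad\qquad
r_{ij}=c_{ij}\,p_j^{\theta_i}\ \text{ if }\rho_i<0 .
\]
Let $\br_i^t$ be her response to $\bp(\bb^t),\bx(\bb^t)$. The update with step size $\alpha\in(0,1]$ is
\begin{equation}\label{eq:update}
b_{ij}^{t+1}=e_i\cdot\frac{(b_{ij}^t)^{1-\alpha}(r_{ij}^t)^{\alpha}}{\sum_k (b_{ik}^t)^{1-\alpha}(r_{ik}^t)^{\alpha}} .
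\end{equation}
In the terminology of~\cite{CCT}, $\alpha=1$ is \emph{Proportional Response} and $\alpha=\frac12$ is \emph{Damped Proportional Response}.
As usual, we assume $b^0_{ij}>0$ whenever $i$ wants $j$; this then holds at all times.\footnote{The proof also allows $\bb^0$ to place money on unwanted goods, as $\Phi$ is never evaluated at $\bb^0$. For $\alpha<1$ it needs only $\KL(\bb^*\|\bb^0)<\infty$, since then the supports of $\bb^*$ and $\bb^{t+1}$ always lie in that of $\bb^t$.}
We abbreviate
\[
K_i^t=\KL(\bb_i^*\|\bb_i^t).
\]

\paragraph{Equilibrium Spending}
We use the following standard properties of demand, where $j$ ranges over the goods that $i$ wants.
\begin{enumerate}
\item[(D1)] If $-\infty<\rho_i<1$, then $p_j^*,x^*_{ij}>0$, and $\bb_i^*$ is proportional to $i$'s response to $(\bp^*,\bx^*)$.
This is a rearrangement of the first-order condition that $a_{ij}(x^*_{ij})^{\rho_i-1}/p_j^*$ does not depend on $j$.
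\item[(D2)] For a linear buyer, $p_j^*>0$, and she pays only for goods that minimize $p_j^*/c_{ij}$.
\item[(D3)] For a Leontief buyer, $x^*_{ij}>0$, and she pays only for goods that minimize $x^*_{ij}/c_{ij}$.
\end{enumerate}

\paragraph{The Potential Function}
The potential of~\cite{CCT} is $\Phi(\by)=\sum_i\phi_i(\by_i,\bp(\by))$, where
\[
\phi_i(\by_i,\bq)=
\begin{cases}
-\frac1{\rho_i}\sum_j y_{ij}\log\big(a_{ij}\,y_{ij}^{\rho_i-1}/q_j^{\rho_i}\big) & \text{if }\rho_i\notin\{0,-\infty\},\\[3pt]
-\sum_j y_{ij}\log\big(y_{ij}/(c_{ij}q_j)\big) & \text{if }\rho_i=-\infty,\\[3pt]
\sum_j y_{ij}\log q_j & \text{if }\rho_i=0.
\end{cases}
\]
In each case $\bq$ enters only through the additive term $\sum_j y_{ij}\log q_j$.
The \emph{gap} of a spending $\by$ is
\[
G(\by)=\Phi(\by_{>0},\bb^*_{=0},\bb^*_{<0})-\Phi(\bb^*_{>0},\bb^*_{=0},\by_{<0}).
\]

\section{Results}\label{sec:results}

\subsection{Damped Proportional Response}

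The theorem we reprove is the following.\footnote{The arXiv text of~\cite{CCT} reverses the arguments of $\KL$ in the first claim, drops the factor $2$ on the Leontief term in (i), and inverts $c_{ij}$ in the damped Leontief rule. Each misprint makes the statement false. We use the versions given by the lemmas and corollaries of~\cite{CCT}; see Appendix~\ref{sec:misprints}.}

\begin{theorem}[{\cite[Theorem 3.6]{CCT}}]\label{thm:CCT}
Under Damped Proportional Response, $\KL(\bb^*_{=0}\|\bb^T_{=0})\le2^{-T}\,\KL(\bb^*_{=0}\|\bb^0_{=0})$, and the following hold for all $T\ge1$.
\begin{enumerate}[(i)]
\item For arbitrary CES utilities,
\[
\sum_{t=1}^T G(\bb^t)\le 4\sum_{i:\rho_i=0}K_i^0+\sum_{i:\rho_i>0}\frac2{\rho_i}K_i^0
+\sum_{i:-\infty<\rho_i<0}\frac{2(\rho_i-1)}{\rho_i}K_i^0+2\sum_{i:\rho_i=-\infty}K_i^0 .
\]
\item Suppose that no utility is linear or Leontief, and let
$\sigma=\min\big\{\min_{i:\rho_i>0}\frac2{1+\rho_i},\ \min_{i:\rho_i<0}\frac{2(\rho_i-1)}{2\rho_i-1}\big\}$. Then
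\[
G(\bb^T)\le\frac1{\sigma^{T-1}}\Bigg[\frac4{2-\sigma}\sum_{i:\rho_i=0}K_i^0
+\sum_{i:\rho_i>0}\frac{1+\rho_i}{\rho_i}K_i^0+\sum_{i:\rho_i<0}\frac{2\rho_i-1}{\rho_i}K_i^0\Bigg].
\]
\end{enumerate}
\end{theorem}

In (ii) it is understood that some $\rho_i$ is nonzero; otherwise $G$ vanishes identically.

\subsection{Arbitrary Step Sizes}

Both parts are cases of one inequality, which takes no more work to prove for every step size.

\begin{theorem}\label{thm:main}
Let $\alpha,\theta\in(0,1]$ with $\theta\ge\max_i\theta_i$, and give each Cobb-Douglas buyer the weight $w_i=1/\theta$. Set
\[
\lambda=1-\alpha+\alpha\theta,\qquad V^t=\sum_i\Big(1+\frac{1-\alpha}{\alpha}\,w_i\Big)K_i^t .
\]
Under update rule~\eqref{eq:update}, for all $T\ge1$, we have $G(\bb^T)\ge0$ and
\begin{equation}\label{eq:main}
\sum_{t=1}^T\frac{G(\bb^t)}{\lambda^{t-1}}+\frac{V^T}{\lambda^T}\ \le\ V^0 .
\end{equation}
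Also, $K_i^T\le(1-\alpha)^TK_i^0$ for each Cobb-Douglas buyer $i$.
\end{theorem}

The undamped rule is analyzed in~\cite{CCT} only when all $\rho_i\ge0$ or all $\rho_i\le0$.
Taking $\alpha=1$ removes this restriction.

\begin{corollary}\label{cor:undamped}
Let $\theta$ be as above. For any mix of CES utilities, undamped Proportional Response satisfies
\[
\KL(\bb^*\|\bb^T)\le\theta^T\,\KL(\bb^*\|\bb^0),\qquad
G(\bb^T)\le\theta^{T-1}\,\KL(\bb^*\|\bb^0),\qquad
\sum_{t=1}^TG(\bb^t)\le\KL(\bb^*\|\bb^0).
\]
If all $\rho_i\ge0$, or all $\rho_i\le0$, then in addition
$G(\bb^T)\le\KL(\bb^*\|\bb^0)\big/\sum_{t=0}^{T-1}\theta^{-t}$.
\end{corollary}

Since $\KL(\bb^*\|\bb^0)\le\theta\sum_iw_iK_i^0$, the last claim, with $\theta=1$ and with $\theta=\max_i\theta_i$, contains the four bounds of~\cite[Theorem~3.3]{CCT}.
The results of~\cite{CCT} on general Bregman convex and convex-concave functions are neither used nor reproved here.

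\section{Related Work}\label{sec:related}

Wu and Zhang~\cite{WZ} analyzed Proportional Response in an exchange setting.
Zhang~\cite{Zhang} proved linear convergence in Fisher markets with $0<\rho_i<1$, using a weighted KL divergence from the equilibrium spending as a Lyapunov function, as we do.
For linear utilities, Birnbaum, Devanur and Xiao~\cite{BDX} obtained an $O(1/T)$ rate by viewing the process as mirror descent on Shmyrev's program~\cite{Shmyrev}.
Huang and Rebentrost~\cite{HR} reproved that rate by interlacing the Shmyrev and Eisenberg-Gale objectives.
Todd~\cite{Todd} interpreted the process as repeated Cobb-Douglas approximation, and extended the method to complements.

The closest work is~\cite{CCT}, to which the dynamics, $\Phi$ and $G$ are due.
When the frozen prices and allocation come from a positive spending, our Lemma~\ref{lem:freeze} is a gradient-free form of their two-sided Bregman estimate \cite[Lemma~6.1]{CCT}.
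We use it differently.
They pass through the value of $\Phi$ at the point where both groups of buyers have moved, and this detour is what calls for damping.
We estimate $\Phi$ only at the two points that define $G$.

The two inequalities in Lemma~\ref{lem:freeze} are classical in information theory.
They are the variational bounds on mutual information behind the algorithms of Arimoto~\cite{Arimoto} and Blahut~\cite{Blahut}, whose convergence is also proved by telescoping a KL divergence; see also~\cite{CsT}.
Identity~\eqref{eq:logs} below is the entropic case of the three-point property of Chen and Teboulle~\cite{ChT}.

More recently, Cheung, Cole and Tao~\cite{CCT25} gave a direct KL analysis for gross substitutes utilities.
Tao and Zheng~\cite{TZ} treated total complements, by means of a duality that exchanges prices and allocations; the same symmetry is visible in our proof.
Each of these two convergence theorems concerns one side of the substitutes/complements divide.
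We are not aware of an earlier convergence proof for the undamped rule in mixed markets.

\section{Freezing the Prices or the Allocation}\label{sec:freeze}

Let $\bp,\bx$ be nonnegative, with $\sum_jp_j=\sum_ie_i$ and $\sum_ix_{ij}\le1$ for all $j$. Define
\[
P_i(\by_i)=\phi_i(\by_i,\bp),\qquad X_i(\by_i)=\phi_i\big(\by_i,(y_{ij}/x_{ij})_j\big).
\]
Thus $P_i$ is buyer $i$'s term in $\Phi$ with the prices frozen at $\bp$.
In $X_i$ her allocation is frozen instead: she faces the prices at which $\by_i$ buys $\bx_i$.

\begin{lemma}\label{lem:freeze}
For every spending $\by$,\quad $\sum_iP_i(\by_i)\le\Phi(\by)\le\sum_iX_i(\by_i)$.
\end{lemma}
\begin{proof}
The three quantities differ only in the terms $y_{ij}\log q_j$. Hence
\[
\Phi(\by)-\sum_iP_i(\by_i)=\sum_jp_j(\by)\log\frac{p_j(\by)}{p_j},
\qquad
\sum_iX_i(\by_i)-\Phi(\by)=\sum_{i,j}y_{ij}\log\frac{y_{ij}}{x_{ij}\,p_j(\by)} .
\]
In both sums the numerators total $\sum_ie_i$ and the denominators total at most this, so Gibbs' inequality applies.
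\end{proof}

Let $b_{ij}=p_jx_{ij}$, and let $\br_i$ be the response to $(\bp,\bx)$.
If $b_{ij}>0$ wherever $y_{ij}>0$, substituting into the definition of $\phi_i$ gives
\begin{equation}\label{eq:forms}
\begin{aligned}
X_i(\by_i)-P_i(\by_i)&=\KL(\by_i\|\bb_i) &&\text{for all }i,\\
X_i(\by_i)&=w_i\,\KL(\by_i\|\br_i) &&\text{if }\rho_i>0,\\
P_i(\by_i)&=-w_i\,\KL(\by_i\|\br_i) &&\text{if }\rho_i<0 .
\end{aligned}
\end{equation}
For the second line, note that $a_{ij}y_{ij}^{\rho_i-1}/q_j^{\rho_i}=r_{ij}/y_{ij}$ when $q_j=y_{ij}/x_{ij}$.
For the third, the same expression equals $(y_{ij}/r_{ij})^{\rho_i-1}$ when $q_j=p_j$, and the Leontief case is immediate.

Freezing at the equilibrium shows that it is a saddle point of $\Phi$.

\begin{lemma}\label{lem:saddle}
For every spending $\by$,\quad $G(\by)\ge\sum_{i:\rho_i\ne0}(w_i-1)\,\KL(\by_i\|\bb_i^*)\ge0$, where terms with $w_i=1$ count as zero.
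\end{lemma}
\begin{proof}
Freeze at $(\bp^*,\bx^*)$, so that $P_i(\bb_i^*)=X_i(\bb_i^*)$ for all $i$.
By Lemma~\ref{lem:freeze}, bounding the first term of $G$ from below and the second from above,
\[
G(\by)\ge\sum_{i:\rho_i>0}\big[P_i(\by_i)-P_i(\bb_i^*)\big]+\sum_{i:\rho_i<0}\big[X_i(\bb_i^*)-X_i(\by_i)\big].
\]
If $w_i>1$, then $\KL(\by_i\|\br_i)-\KL(\bb^*_i\|\br_i)=\KL(\by_i\|\bb_i^*)$ by (D1), so by~\eqref{eq:forms} buyer $i$'s bracket equals $(w_i-1)\KL(\by_i\|\bb_i^*)$.
A linear buyer's bracket is $\sum_j(y_{ij}-b^*_{ij})\log(p_j^*/c_{ij})$, and a Leontief buyer's is $\sum_j(y_{ij}-b^*_{ij})\log(x^*_{ij}/c_{ij})$.
These are nonnegative by (D2) and (D3).
\end{proof}

\section{Convergence of Proportional Response}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:saddle} gives $G\ge0$. Fix $t\ge0$, and let
\[
\Delta_i=\KL(\bb_i^{t+1}\|\br_i^t)-\KL(\bb_i^*\|\br_i^t).
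\]
Freeze at $(\bp(\bb^t),\bx(\bb^t))$.
This time, bound the first term of $G$ from above and the second from below.
By Lemma~\ref{lem:freeze} and~\eqref{eq:forms},
\begin{align}
G(\bb^{t+1})
&\le\sum_i\big[X_i(\bb_i^*)-P_i(\bb_i^*)\big]
+\sum_{i:\rho_i>0}\big[X_i(\bb_i^{t+1})-X_i(\bb_i^*)\big]
+\sum_{i:\rho_i<0}\big[P_i(\bb_i^*)-P_i(\bb_i^{t+1})\big]\nonumber\\
&=\sum_iK_i^t+\sum_{i:\rho_i\ne0}w_i\Delta_i .\label{eq:gap}
\end{align}
Taking logarithms in~\eqref{eq:update} shows that
\begin{equation}\label{eq:logs}
\alpha\,\KL(\by_i\|\br_i^t)=\KL(\by_i\|\bb_i^{t+1})-(1-\alpha)\,\KL(\by_i\|\bb_i^t)+C_i ,
\end{equation}
with the same constant $C_i$ for all $\by_i$ of total $e_i$.
Subtracting the case $\by_i=\bb_i^*$ from the case $\by_i=\bb_i^{t+1}$, and using $\KL(\bb_i^{t+1}\|\bb_i^t)\ge0$, we get
\begin{equation}\label{eq:step}
\alpha\Delta_i\le(1-\alpha)K_i^t-K_i^{t+1}\qquad\text{for all }i.
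\end{equation}
For a Cobb-Douglas buyer, $\br_i^t=(a_{ij})_j$ is proportional to $\bb_i^*$, so $\Delta_i=\KL(\bb_i^{t+1}\|\bb_i^*)\ge0$.
Hence $K_i^{t+1}\le(1-\alpha)K_i^t$, which proves the last claim of the theorem.
It also follows that we may extend the last sum in~\eqref{eq:gap} to all buyers.
Then~\eqref{eq:step} gives
\[
G(\bb^{t+1})\ \le\ V^t-\sum_i\frac{w_i}{\alpha}K_i^{t+1}\ \le\ V^t-\frac{V^{t+1}}{\lambda},
\]
because $\lambda w_i/\alpha=\theta w_i+\frac{1-\alpha}{\alpha}w_i$ and $\theta w_i\ge1$.
Dividing by $\lambda^t$ and summing over $0\le t<T$ yields~\eqref{eq:main}.
\end{proof}

\paragraph{The Damped Rule} It remains to read off the constants.

\begin{proof}[Proof of Theorem~\ref{thm:CCT}]
Take $\alpha=\frac12$. The Cobb-Douglas claim is immediate, and $V^0=\sum_i(1+w_i)K_i^0$.
All terms on the left of~\eqref{eq:main} are nonnegative, so any of them may be dropped.

For (i), take $\theta=1$, so that $\lambda=1$.
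The coefficient $1+w_i$ is $2$ for Cobb-Douglas and Leontief buyers, and at most $2w_i$ for the others.

For (ii), take $\theta=\max_i\theta_i$, so that $1/\lambda=2/(1+\theta)=\sigma$ and $G(\bb^T)\le V^0/\sigma^{T-1}$.
The coefficient $1+w_i$ equals $\frac{1+\rho_i}{\rho_i}$ if $\rho_i>0$, equals $\frac{2\rho_i-1}{\rho_i}$ if $\rho_i<0$, and equals $1+\frac1\theta=\frac2{2-\sigma}$ if $\rho_i=0$.
\end{proof}

In both parts, the Cobb-Douglas coefficient obtained is half of the stated one.

\paragraph{The Undamped Rule} Here $\alpha=1$, so $\lambda=\theta$ and $V^t=\KL(\bb^*\|\bb^t)$.

\begin{proof}[Proof of Corollary~\ref{cor:undamped}]
The first three bounds follow from~\eqref{eq:main}.
So does the fourth, once we show that $G(\bb^t)$ is nonincreasing for $t\ge1$.
For such $t$ we have $\bb^t_{=0}=\bb^*_{=0}$.
Freeze at $(\bp(\bb^t),\bx(\bb^t))$, and note that $\bb_i^{t+1}$ minimizes $\KL(\cdot\|\br_i^t)$ by~\eqref{eq:logs}.
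If all $\rho_i\ge0$, then $G(\bb^t)=\Phi(\bb^t)-\Phi(\bb^*)$, and
\[
\Phi(\bb^{t+1})\le\sum_iX_i(\bb_i^{t+1})\le\sum_iX_i(\bb_i^t)=\Phi(\bb^t).
\]
If all $\rho_i\le0$, then $G(\bb^t)=\Phi(\bb^*)-\Phi(\bb^t)$, and the same chain holds with $P_i$ in place of $X_i$ and the inequalities reversed.
\end{proof}

\section{Open Problems}

In a mixed market with linear or Leontief buyers, Theorem~\ref{thm:main} shows that the gaps are summable.
They therefore tend to zero, but the $O(1/T)$ bound applies only to their average.
Does $G(\bb^T)$ itself obey such a bound?

A second question, raised in~\cite{CCT}, concerns asynchronous updates.
Kolumbus, Levy and Nisan~\cite{KLN} proved convergence for generic linear markets.
Our argument does not directly cover this setting, because a buyer who sits out a round still contributes $K_i^t$ to~\eqref{eq:gap}.

\appendix
\section{Three Misprints in the Original Statement}\label{sec:misprints}

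We show that each difference between Theorem~\ref{thm:CCT} and the printed statement is necessary.
The examples have a single buyer with budget $1$, two goods, $\alpha=\frac12$, and $\bb^0=(1,\epsilon)/(1+\epsilon)$.

\paragraph{The Order of the Arguments}
The printed Cobb-Douglas claim is $\KL(\bb^T_{=0}\|\bb^*_{=0})\le2^{-T}\KL(\bb^0_{=0}\|\bb^*_{=0})$, whereas \cite[Lemma~A.6]{CCT} proves it in the order we use.
For a Cobb-Douglas buyer with coefficients $(\frac12,\frac12)$, the vector $\bb^1$ is proportional to $(1,\sqrt\epsilon)$.
As $\epsilon\to0$, both $\KL(\bb^0\|\bb^*)$ and $\KL(\bb^1\|\bb^*)$ tend to $\log2$, so the printed order fails.

\paragraph{The Leontief Coefficient}
This coefficient is printed as $1$ in part (i), but as $2$ in \cite[Corollary~8.1]{CCT}.
Take a Leontief buyer with coefficients $(1,\gamma^2)$, where $0<\gamma<1$.
Then $\bb^*=(1,0)$, $\Phi(\by)=2y_2\log\gamma$, and $\bb^t$ is proportional to $(1,\epsilon\gamma^t)$.
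Since $\log(1/\gamma)\ge1-\gamma$ and $\KL(\bb^*\|\bb^0)=\log(1+\epsilon)\le\epsilon$,
\[
\sum_{t\ge1}G(\bb^t)=2\log\frac1\gamma\cdot\sum_{t\ge1}\frac{\epsilon\gamma^t}{1+\epsilon\gamma^t}
\ \ge\ \frac{2\gamma\epsilon}{1+\epsilon}\ \ge\ \frac{2\gamma}{1+\epsilon}\,\KL(\bb^*\|\bb^0).
\]
Letting $\gamma\to1$ and $\epsilon\to0$ shows that no coefficient below $2$ is valid.

\paragraph{The Leontief Update}
The displayed damped rule in~\cite{CCT} uses the response $p_j/c_{ij}$.
The undamped rule there, and the mirror descent form of the damped rule in \cite[Lemma~8.1]{CCT}, both use $c_{ij}p_j$, as we do.
With $p_j/c_{ij}$, the iterates in the previous example would be proportional to $(1,\epsilon\gamma^{-t})$, and $G(\bb^t)$ would tend to $2\log(1/\gamma)>0$.

\end{document}
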